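# A TRACE ARGUMENT FOR SEMISIMPLE QUANTUM COHOMOLOGY

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Hertling, Manin and Teleman states that *generic semisimplicity of the even quantum cohomology of a projective manifold $V$ forces $h^{p,q}(V)=0$ for all $p\ne q$.* In the first section we prove it without canonical coordinates or Euler fields. We show that, for every $V$, the vector field generating the grading by $p-q$ is nilpotent for the quantum product, because the traces of its powers are constant.

In the second section we shorten the calculation behind the same authors' characterization of $F$-manifolds by their spectral covers.

## §0. Introduction

**0.1. Contents of the paper.** Suppose that the even quantum cohomology of $V$ is generically semisimple. Bayer and Manin ([BaMa], Theorem 1.8.1) deduced that $h^{p,q}(V)=0$ when $p\ne q$ and $p+q$ is even. Hertling, Manin and Teleman ([HMT], Theorem 1.3) completed this result by excluding odd cohomology.

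The odd case is short, since a product of two odd classes has square zero. The work lies in the even case. There [BaMa] and [HMT] pass to a semisimple point, invoke the existence of Dubrovin's canonical coordinates, and find all Euler fields in these coordinates. They deduce that commuting Euler fields of non-zero weights are proportional. They then apply this to two Euler fields whose construction uses the dimension and divisor axioms.

In §1 we replace these steps by differentiating one matrix and taking a trace. The calculation takes place in the original ring of formal power series and does not assume semisimplicity. It exhibits a non-zero nilpotent whenever $V$ has a non-zero even class of type $(p,q)$ with $p\ne q$. For odd classes we keep the argument of [HMT], and give it in full. The sources of the other ingredients are discussed in 1.5.

The second section is independent of the first and concerns Theorem 2.5 of [HMT]. There we only reorganize the original proof, so that its nine-term expansion is no longer needed.

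## §1. Nilpotents in quantum cohomology and Hodge numbers

**1.1. Notation.** Fix a complex projective manifold $V$. Put $H=H^*(V,\mathbf C)$, and let $g$ be the Poincaré pairing. Choose a basis $\Delta_a\in H^{p_a,q_a}(V)$ of $H^{ev}$, with $g$-dual basis $(\Delta^a)$ and coordinates $(x_a)$. Put
$$
w_a=p_a-q_a,\qquad x=\sum_a x_a\Delta_a,\qquad \partial_a=\partial/\partial x_a .
$$

Let $\Lambda$ be the Novikov ring of series $\sum c_\beta Q^\beta$, where $c_\beta\in\mathbf C$ and $\beta$ runs over the effective classes in $H_2(V,\mathbf Z)/(\mathrm{tors})$. The ring $R=\Lambda[[x_a]]$ is an integral domain of characteristic zero. Write $\langle\dots\rangle=\sum_\beta\langle\dots\rangle_\beta\, Q^\beta$ for the genus zero Gromov–Witten correlators. The quantum product on $H\otimes R$ is defined by
$$
g(\gamma_1\circ\gamma_2,\gamma_3)=\sum_{n\ge0}\frac1{n!}\,\langle\gamma_1,\gamma_2,\gamma_3,\underbrace{x,\dots,x}_{n}\rangle . \tag{1.1}
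$$

We use only the following foundational facts ([KoMa], [Be], [Ma]).

(a) The product $\circ$ is associative, supercommutative and unital. It reduces to the cup product when all $x_a$ and all $Q^\beta$ with $\beta\ne0$ are set to zero.

(b) Correlators of even classes are symmetric in their arguments.

(c) A correlator of $n$ classes of types $(p_i,q_i)$ vanishes unless $\sum_i(p_i-q_i)=0$. Indeed, each $\langle\dots\rangle_\beta$ is an integral over an algebraic cycle on $V^n$, the push-forward of the virtual class.

The even quantum cohomology is the commutative $R$-algebra $A=(H^{ev}\otimes R,\circ)$. It is *generically semisimple* if $A\otimes_R\operatorname{Frac}R$ is semisimple. Equivalently, the discriminant of its trace form is a non-zero series. In particular, this holds if some formal or convergent specialization of $A$ is semisimple.

**1.2. Proposition.** *For every projective manifold $V$ the following statements hold.*

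*(i) The element $X=\sum_a w_ax_a\Delta_a$ of $A$ is nilpotent.*

*(ii) For any $\alpha,\alpha'\in H^{odd}$, the element $\alpha\circ\alpha'$ of $A$ has square zero.*

**Proof.** (i) Let $D$ be the constant diagonal matrix with entries $w_a$. Let $C_a$ be the matrix of $\Delta_a\circ$ on $A$, so that $U=\sum_i w_ix_iC_i$ is the matrix of $X\circ$. By (1.1), the entry of $C_a$ in row $c$ and column $b$ is
$$
\sum_{n\ge0}\frac1{n!}\,\langle\Delta_a,\Delta_b,\Delta^c,x,\dots,x\rangle .
$$
By (b), we have $\partial_aC_i=\partial_iC_a$. The class $\Delta^c$ has $p-q=-w_c$. So by (c), each monomial $x_{i_1}\cdots x_{i_n}$ occurring in this entry satisfies
$$
w_a+w_{i_1}+\dots+w_{i_n}=w_c-w_b .
$$
These two remarks give, in turn, the two equalities
$$
\partial_aU=\Big(w_a+\sum_i w_ix_i\partial_i\Big)C_a=[D,C_a]. \tag{1.2}
$$

By (a), $C_a$ commutes with $U$. Hence for every $k\ge1$ and every $a$,
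$$
\partial_a\operatorname{tr}U^k=k\operatorname{tr}\big(U^{k-1}[D,C_a]\big)=k\operatorname{tr}\big([C_a,U^{k-1}]\,D\big)=0. \tag{1.3}
$$
Since $U$ vanishes at $x=0$, it follows that $\operatorname{tr}U^k=0$ for all $k\ge1$. In characteristic zero, Newton's identities and the Cayley–Hamilton theorem then give $U^N=0$, where $N=\dim H^{ev}$. Applying $U^N$ to the unit, we get $X^{\circ N}=0$.

(ii) Supercommutativity gives $\alpha\circ\alpha=0$, so $(\alpha\circ\alpha')^{\circ2}=-\alpha\circ\alpha\circ\alpha'\circ\alpha'=0$. ∎

**1.3. Theorem** (Bayer–Manin, Hertling–Manin–Teleman). *Let $V$ be a complex projective manifold with generically semisimple even quantum cohomology. Then $H^{odd}(V,\mathbf C)=0$, and $h^{p,q}(V)=0$ for all $p\ne q$.*

**Proof.** The algebra $A$ is free over the domain $R$, so it embeds in the commutative semisimple algebra $A\otimes_R\operatorname{Frac}R$. Hence it has no non-zero nilpotents.

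By 1.2(i), $X=0$. This means that every $w_a$ vanishes, so $H^{ev}=\bigoplus_pH^{p,p}(V)$.

By 1.2(ii), $\alpha\circ\alpha'=0$ for all odd classes $\alpha,\alpha'$. Then $\alpha\cup\alpha'=0$ by (a), and Poincaré duality gives $H^{odd}=0$. ∎

**1.4. The order of nilpotency.** The following refinement is not needed for the theorem. *For every $V$ we have $X^{\circ m}=0$, where $m$ is the number of distinct values of $p-q$ on $H^{ev}$.*

To see this, let $f$ be the monic minimal polynomial of $D$, which has degree $m$. Put $L=D+zU$, with $z$ a new variable. From (1.2) and $[U,C_a]=0$ we get $\partial_aL=z[L,C_a]$. Both $\partial_a$ and $z[\,\cdot\,,C_a]$ are derivations, so
$$
\partial_af(L)=z[f(L),C_a].
$$
At $x=0$ we have $f(L)=f(D)=0$. Suppose that $f(L)$ is non-zero, of order $d\ge1$ in $x$. Then the left side has order $d-1$ for some $a$, while the right side has order at least $d$. This contradiction shows that $f(L)=0$. The coefficient of $z^m$ gives $U^m=0$.

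The bound is attained by a K3 surface. There $m=3$ and $X=2s\sigma-2t\bar\sigma$, where $\sigma$ spans $H^{2,0}$ and $s,t$ are the coordinates along $\sigma,\bar\sigma$. Already $X\cup X=-8st\,\sigma\cup\bar\sigma$ is non-zero.

**1.5. Relation to earlier work.** The field $X$ is not new. It is the difference $E_2-E_1$ of the two Euler fields used in [BaMa] and [HMT], whose existence [BaMa] credits to a remark of S. Katz. Gomez Saltachin ([GS], Appendix A) also uses this difference, as an infinitesimal symmetry of the product, in adapting [HMT] to surfaces with quotient singularities. We have seen only the beginning of that proof and make no comparison with its final step. Statement 1.2(ii) and its use come from [HMT], Proposition 1.2.

Formula (1.2) is the weight zero counterpart of the identity $\partial_a(E\circ)=C_a+[C_a,\mu]$ for an Euler field $E$ with grading operator $\mu$. That identity is part of the flatness of Dubrovin's extended connection ([Du], Lecture 3). The device in (1.3) is borrowed from the usual proof of Jacobson's lemma [Ja]: in characteristic zero, a matrix commutator which commutes with one of its two factors is nilpotent.

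A related rigidity theorem is due to Hertling ([He], Theorem 4.14): a germ of a generically semisimple analytic $F$-manifold has a finite automorphism group. Like 1.2(i), it excludes continuous symmetries with a fixed point.

None of these results is used above. The simplification comes from evaluating traces at $x=0$. The algebra need not be semisimple there, so its idempotents and canonical coordinates need not extend to that point. The traces of $U^k$ are power series, and can always be evaluated there.

## §2. $F$-manifolds and Poisson brackets

**2.1. Notation.** Let $M$ be a smooth, analytic or formal supermanifold. Suppose that $\mathcal T_M$ carries an $\mathcal O_M$-bilinear product $\circ$ which is associative and supercommutative, with unit $e$. In this section $X,Y,Z,W$ denote arbitrary homogeneous local vector fields, and $(-1)^{XY}$ is the usual parity sign. Put
$$
P_X(Z,W)=[X,Z\circ W]-[X,Z]\circ W-(-1)^{XZ}Z\circ[X,W].
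$$
Following [HeMa], $M$ is called an *$F$-manifold* if, for all $X,Y$,
$$
P_{X\circ Y}=X\circ P_Y+(-1)^{XY}Y\circ P_X . \tag{2.1}
$$

Let $S$ be the symmetric algebra of $\mathcal T_M$ over $\mathcal O_M$, with product written as a dot. Its sections are the fibrewise polynomial functions on $T^*M$. Their canonical Poisson bracket extends the commutator of vector fields and is a superderivation in each argument.

The identity map of $\mathcal T_M$ extends to a homomorphism of $\mathcal O_M$-algebras $\pi:S\to(\mathcal T_M,\circ)$. Its kernel $J$ is the ideal of the *spectral cover*.

**2.2. Theorem** ([HMT], Theorem 2.5). *$M$ is an $F$-manifold if and only if $\{J,J\}\subset J$.*

**Proof.** As in [HMT], we use the elements $e-1$ and $r(X,Y)=X\circ Y-X\cdot Y$ of $J$. They generate $J$, because modulo them every section of $S$ is locally a vector field, and $\pi$ is injective on vector fields. By the Leibniz rule, $\{J,J\}\subset J$ holds exactly when $\pi$ kills the brackets of these generators.

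The Leibniz rule in the second argument gives
$$
\pi\{X,r(Z,W)\}=P_X(Z,W). \tag{2.2}
$$
The Leibniz rule in the first argument, together with (2.2), gives
$$
\pi\{r(X,Y),r(Z,W)\}=\big(P_{X\circ Y}-X\circ P_Y-(-1)^{XY}Y\circ P_X\big)(Z,W). \tag{2.3}
$$
Thus $\{J,J\}\subset J$ implies (2.1).

Conversely, assume (2.1). Then (2.3) vanishes. Taking $X=Y=e$ in (2.1) gives $P_e=0$, so $\pi\{e-1,r(Z,W)\}=0$ by (2.2). The remaining bracket is $\{e-1,e-1\}=[e,e]=0$. ∎
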